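\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Dynamic random intersection graph:\\ Fluctuations of the giant under first-moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic random intersection graph, groups of vertices switch on and off independently. Milewska, van der Hofstad and Zwart showed that the process recording whether a typical vertex lies in the giant converges weakly. We prove that it converges in total variation, assuming only first moments of the weights and group sizes, and we determine the fluctuations around this limit in the whole supercritical regime. If the group sizes have finite variance, then every bounded statistic of the membership paths obeys a central limit theorem, and the size of the giant converges to a non-Markovian Gaussian process with explicit covariance. If they have infinite variance, then the size of the giant is asymptotically linear in the total size of the active groups. Its limit is an Ornstein--Uhlenbeck process exactly when a Lindeberg condition holds, and this is the case for every power law with finite mean.
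\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
Contacts in a social network mostly take place in groups, and most groups meet only from time to time. Even when such a network is statistically in equilibrium, individuals keep entering and leaving its largest component. One would like to know what this looks like for a single individual, and how much the component as a whole fluctuates.

Milewska, van der Hofstad and Zwart \cite{MHZ} introduced the dynamic random intersection graph as a model for this situation. They identified its dynamic local limit, a notion developed independently by Dort and Jacob \cite{DJ}. Their theorem on the giant states that the membership process of a uniform vertex converges, in the Skorokhod $J_1$ topology, to the indicator that the root of the local limit has an infinite component. They assume finite second moments for the group sizes and for the weights, and indicate how truncation removes the assumption on the weights.

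Theirs is a first-order result. Second-order results on giants are known for static graphs, starting with Stepanov \cite{Ste}, and for graphs to which edges are only added \cite{EFL,CLL,BBS,Cla}. We know of none for a stationary dynamics, even for the Erd\H{o}s--R\'enyi graph.

\head{Contribution of the paper.} We assume first moments only. We strengthen the convergence of the membership process to total variation, in all regimes including the critical one. Our main results then describe the fluctuations of the empirical distribution of the membership paths, and of the size of the giant as a process. Heavy-tailed weights turn out not to change the scale of the fluctuations. Heavy-tailed group sizes change both the scale and the limit.

\head{Outline of the paper.} Section \ref{s:model} defines the model, Section \ref{s:results} states the results and Section \ref{s:disc} discusses them. Section \ref{s:over} explains the method and states the auxiliary results. The main proofs are in Section \ref{s:proofs}, and two more routine ones are in the appendices.

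\subsection{Model and notation}\label{s:model}
\noindent\textbf{Group dynamics.} Each vertex $i\in[n]$ has a deterministic weight $w_i>0$, which may depend on $n$. Put $w(S)=\sum_{i\in S}w_i$ and $\ell_n=w([n])$, and let $(p_k)_{k\ge2}$ be a probability mass function. Every $a\subseteq[n]$ with $|a|\ge2$ is a \emph{group}. Its state $X_a(s)$ is a stationary right-continuous Markov chain, which jumps from $1$ (ON) to $0$ (OFF) at rate $1$, and from $0$ to $1$ at rate
\[
\lambda_a=|a|!\,p_{|a|}\,\ell_n^{1-|a|}\prod_{i\in a}w_i .
\]
Different groups are independent. We write $\pi_a=\lambda_a/(1+\lambda_a)$ for the probability of being ON. Two vertices are adjacent at time $s$ when they share a group that is ON.

Let $\C^s(i)$ be the component of $i$ at time $s$, and $\C^s_1$ the largest component, with ties broken by a fixed rule. Fix $t>0$, and let $\D$ be the space of c\`adl\`ag paths $[0,t]\to\{0,1\}$. For bounded measurable $h\colon\D\to\mathbb R$ we study
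\[
J_i(s)=\one_{\{i\in\C_1^s\}},\qquad F_h=\sum_{i\in[n]}h(J_i),\qquad L_n(s)=|\C_1^s|.
\]
For instance, $F_h$ can count the vertices that stay in the giant throughout $[0,t]$, or those that visit it. A bar denotes centring, as in $\bar F_h=F_h-\E F_h$.

\head{Assumptions.} Let $W_n$ be the weight of a uniform vertex. The following is assumed throughout.
\begin{condition}[First moments]\label{cond}
$W_n\to W$ in distribution, $\E W_n\to m:=\E W\in(0,\infty)$, and $\mu:=\sum_kkp_k<\infty$.
\end{condition}
Let $W^\star$ be the size-biased version of $W$, and put
\[
G(y)=\sum_kp_ky^k,\quad g=G',\quad \mu_{(2)}=\sum_kk^2p_k,\quad \psi(z)=\E e^{-zW^\star},\quad \nu=(\mu_{(2)}-\mu)\E W^\star .
\]
Both $\mu_{(2)}$ and $\nu$ may be infinite. The graph is \emph{supercritical} when $\nu>1$.

\head{The limiting object.} Give the interval $[b,b+l)$ the measure $\dd b\,e^{-l}\dd l$, for $b\in\mathbb R$ and $l>0$. Restricting its indicator to $[0,t]$, and discarding the zero path, gives a measure $\Q$ on $\D$. It has mass $1+t$, and
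\begin{equation}\label{eq:Q}
\int x(s)x(s')\,\Q(\dd x)=e^{-|s-s'|}.
\end{equation}
The limiting tree has a root $o$ of weight $W$. Below a vertex of weight $w$ there is a Poisson process of groups, in which size $k$ and path $x$ have intensity $w\,kp_k\,\Q(\dd x)$. Such a group consists of the vertex and $k-1$ children with independent weights distributed as $W^\star$, and it is ON when $x(s)=1$. We set $\mathcal J(s)=\one_{\{|\C^s(o)|=\infty\}}$. The \emph{size-biased tree} is defined in the same way with root weight $W^\star$.

At a fixed time, the root component of the size-biased tree is a Galton--Watson tree with generating function $f(y)=\psi(\mu-g(y))$ and mean $\nu$. Let $q$ be its extinction probability, the smallest fixed point of $f$. For $\nu>1$ we have $0<q<1$ and $f'(q)<1$, and we define
\[
\theta=\mu-g(q),\qquad \tau=\frac{q}{1-f'(q)} .
\]
Thus $\tau=\E[T;T<\infty]$, where $T$ is the size of this Galton--Watson tree.

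\subsection{Main results}\label{s:results}
\subsubsection{Giant membership}
\begin{theorem}[Convergence in total variation]\label{t:tv}
Let $o_1,\dots,o_j$ be independent uniform vertices. For every $\nu\in(0,\infty]$, the law of $(J_{o_1},\dots,J_{o_j})$ converges in total variation to that of $j$ independent copies of $\mathcal J$. Consequently $F_h/n\to\E h(\mathcal J)$ in probability for every bounded measurable $h$. If $\nu\le1$, then $\mathcal J\equiv0$ almost surely.
\end{theorem}
\noindent We prove Theorem \ref{t:tv} in Section \ref{s:pftv}.

\subsubsection{Fluctuations when group sizes have finite variance}
Let $\nu>1$ and $\rho\in[0,1]$. Put $c_\rho=(1-\rho)g'(q)\tau$, and let $r_\rho$ be the unique solution in $[0,1)$ of
\[
r_\rho=\psi(\theta_\rho),\qquad\text{where}\quad\theta_\rho=2(1-\rho)\theta+\rho\,(\mu-g(r_\rho)).
\]
Define
\begin{align}
\Psi(\rho)&=\E\big[(1+c_\rho W)^2e^{-\theta_\rho W}\big]+\frac{\rho\, g'(r_\rho)\,\big(\E\big[W(1+c_\rho W)e^{-\theta_\rho W}\big]\big)^2}{m-\rho\, g'(r_\rho)\,\E\big[W^2e^{-\theta_\rho W}\big]},\label{eq:Psi}\\
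\gamma(\rho)&=\Psi(\rho)-\Psi(0)+\rho\,m(\mu_{(2)}-\mu)\tau^2.\label{eq:gamma}
\end{align}

\begin{theorem}[Gaussian fluctuations of the dynamic giant]\label{t:fin}
Let $\nu\in(1,\infty]$ and $\mu_{(2)}<\infty$.
\begin{enumerate}[(i)]
\item For every bounded measurable $h$, $\Var(F_h)/n$ converges to the constant $\Sigma_h\in[0,\infty)$ given in \eqref{eq:Sigma}, and $\bar F_h/\sqrt n\to\mathcal N(0,\Sigma_h)$ in distribution.
\item The process $(\bar L_n(s)/\sqrt n)_{s\in[0,t]}$ converges in the $J_1$ topology to a continuous centred Gaussian process with covariance $\gamma(e^{-|s-s'|})$. This process is non-degenerate and is not Markov.
\item If also $\E W_n^2\to\E W^2<\infty$, then $\E L_n(s)=\sum_i(1-e^{-\theta^{(n)}w_i})+o(\sqrt n)$, where $\theta^{(n)}$ is defined like $\theta$ with $W_n$ in place of $W$.
\end{enumerate}
\end{theorem}
\noindent We prove (i) in Section \ref{s:pfclt}, (ii) in Sections \ref{s:pftight} and \ref{s:pfcov}, and (iii) in Appendix \ref{a:mean}.

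The choice $p_2=1$, $w_i=d/2$ with $d>1$ gives the dynamic Erd\H{o}s--R\'enyi graph with $\lambda_a=d/n$. There $q=e^{-d(1-q)}$, and \eqref{eq:gamma} becomes
\[
\gamma(\rho)=\frac1{(1-dq)^2}\Big[\frac{r_\rho(1-d\rho q)^2}{1-d\rho r_\rho}-(1-d\rho)q^2\Big],\qquad r_\rho=e^{-2d(1-\rho)(1-q)-d\rho(1-r_\rho)} .
\]
At $\rho=1$ this is the classical variance $q(1-q)/(1-dq)^2$.

\subsubsection{Fluctuations when group sizes have infinite variance}
Put
\[
V_n(s)=\sum_a|a|X_a(s),\qquad \sigma_n^2=\sum_a\lambda_a|a|^2 .
\]
Lemma \ref{l:elem}(a) below shows that $\sigma_n^2/n\to m\mu_{(2)}$. The relevant Lindeberg condition is
\begin{equation}\label{eq:L}
\sum_{a\colon|a|>\eps\sigma_n}\lambda_a|a|^2=o(\sigma_n^2)\qquad\text{for every }\eps>0 .
\end{equation}

\begin{theorem}[Linearisation and Ornstein--Uhlenbeck limit]\label{t:inf}
Let $\mu_{(2)}=\infty$, so that $\nu=\infty$. Let $h$ be bounded and measurable, and let $\beta_h$ be the bounded function given in \eqref{eq:Sigma}.
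\begin{enumerate}[(i)]
\item We have
\[
\Var\Big(F_h-\sum_a|a|\beta_h(X_a)\Big)=o(\sigma_n^2),\qquad \E\sup_{s\le t}\big|\bar L_n(s)-\tau\bar V_n(s)\big|^2=o(\sigma_n^2).
\]
\item If \eqref{eq:L} holds, then $\bar F_h/\sigma_n\to\mathcal N(0,\int\beta_h^2\,\dd\Q)$ in distribution, and $\bar L_n/\sigma_n$ converges in the $J_1$ topology to the stationary Ornstein--Uhlenbeck process with covariance $\tau^2e^{-|s-s'|}$. Conversely, $\bar L_n(0)/\sigma_n\to\mathcal N(0,\tau^2)$ implies \eqref{eq:L}.
\item Condition \eqref{eq:L} holds whenever $\mu_{(2)}(k):=\sum_{l\le k}l^2p_l$ satisfies $\mu_{(2)}(2k)=O(\mu_{(2)}(k))$, and so whenever $\sum_{l\ge k}p_l$ is regularly varying. There are also $(p_k)$ for which $\bar L_n(0)/\sigma_n$ converges along a subsequence to a multiple of a centred Poisson variable.
\end{enumerate}
\end{theorem}
\noindent We prove Theorem \ref{t:inf} in Section \ref{s:pfinf}.

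\subsection{Discussion}\label{s:disc}
\noindent\textbf{Power-law group sizes.} Suppose that $\sum_{l\ge k}p_l\sim ck^{-\alpha}$ with $1<\alpha<2$. One might expect stable fluctuations of order $n^{1/\alpha}$. However, the members of a group are distinct, and the birthday effect suppresses groups much larger than $\sqrt n$. If $\E W_n^2$ is bounded, Lemma \ref{l:elem} gives $\sigma_n\asymp n^{1-\alpha/4}$, and the fluctuations are Gaussian on this smaller scale.

\head{Other work on fluctuations of the giant.} The closest result is due to Clancy \cite{Cla}. He treats rank-one graphs whose weights have converging second moments, with the edge density as the time parameter. For $p_2=1$ our $\gamma(1)$ agrees with his variance, and Theorem \ref{t:fin} shows that a central limit theorem around the mean needs no second moment. Central limit theorems are also known for uniform hypergraphs \cite{BCK}, the configuration model \cite{BR}, finitely many vertex types \cite{BBS} and bounded kernels on more general type spaces \cite{MS}. For Erd\H{o}s--R\'enyi graphs with on-off edges, Hazra, Kriukov and Mandjes prove functional limit theorems for the principal eigenvalue and for subgraph counts \cite{HKM1,HKM2}.

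\head{Origin of the methods.} Approximating membership of the giant by a local event is the approach of \cite{Hof,MHZ}. Our normal approximation uses Chatterjee's covariance identity \cite{Cha}, which was applied to sparse graphs in \cite{Cao,SW}. The use of stabilising add-one costs goes back to Penrose and Yukich \cite{PY}, and Anastos, Erde, Kang and Pfenninger \cite{AEKP} combine local approximation of the giant with the Efron--Stein inequality. Tightness comes from a variant of the Lyons--Zheng decomposition \cite{LZ}. Counting pivotal switches at criticality is an idea of H\"aggstr\"om, Peres and Steif \cite{HPS}.

\head{Open problems.} We do not treat fluctuations when the graph approaches criticality as $n\to\infty$. For the critical dynamical Erd\H{o}s--R\'enyi graph, see \cite{RS,BBR}. We also give no rates of convergence, and the explicit centring in Theorem \ref{t:fin}(iii) is proved only under second moments.

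\section{Overview of the proofs}\label{s:over}
The proofs rest on one estimate. Changing the path of a group $a$ alters the membership paths of only $O(|a|)$ vertices, in every $L^r$ and uniformly in the weights. The weights do not enter because only vertices outside the giant are affected, and a heavy vertex is exponentially unlikely to lie outside the giant. The effect of a group can therefore be read off from the limiting tree, and general identities for independent variables turn this into limit theorems.

All estimates are for large $n$. Constants $c,C>0$ do not depend on $n$, on vertices or on groups. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-r})$ for every $r$.

\subsection{Elementary bounds on the rates}
A \emph{size-biased vertex} equals $i$ with probability $w_i/\ell_n$. Its weight $W_n^\star$ converges in distribution to $W^\star$. Let $b_n(k)$ be the probability that $k$ independent size-biased vertices are distinct, and let $\omega_n(k)=\max_{|S|\le k}w(S)/\ell_n$. Since $(W_n)$ is uniformly integrable,
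\begin{equation}\label{eq:ui}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\omega_n(\eps n)=0 .
\end{equation}
A \emph{typical $k$-group} is a sequence of $k$ independent size-biased vertices conditioned to be distinct, chosen independently of the graph. As a set, it has law proportional to $\lambda_a$ on the groups of size $k$.

\begin{lemma}\label{l:elem}
\begin{enumerate}[(a)]
\item $\Lambda_{n,k}:=\sum_{|a|=k}\lambda_a=\ell_np_kb_n(k)$. For independent size-biased vertices $v_l$ and any function $\Phi$,
\[
\sum_{a\ni i,\,|a|=k}\lambda_a\Phi(a)=w_ikp_k\,\E\big[\Phi(\{i,v_1,\dots,v_{k-1}\});\ i,v_1,\dots,v_{k-1}\text{ distinct}\big].
\]
In particular, $\sum_{a\ni i}\lambda_a\le\mu w_i$.
\item If $|a|=k$ and $i\ne j$ are in $a$, then $\lambda_a\le Cw_iw_j/\ell_n$ and $\lambda_a\le\ell_nk!/k^k$.
\item $b_n(k)\le e^{-k(k-1)/(2n)}$ and $b_n(2k)\le b_n(k)^2$.
\item Fix $j$. Uniformly in $j\le k\le n^{2/3}$, the first $j$ members of a typical $k$-group have density at most $1+o(1)$ with respect to $j$ independent size-biased vertices. Hence the two laws are at total variation distance $o(1)$.
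\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by counting the orderings of a set. For (b), the arithmetic-geometric mean inequality bounds a product of $l$ distinct factors $w_j/\ell_n$ by $l^{-l}$; use this with $l=k-2$ and $l=k$. By Maclaurin's inequality, $b_n(k)$ is largest for equal weights, which gives the first bound in (c). The second follows by splitting the sample in two. The density in (d) is at most $b_n(k-j)/b_n(k)\le(1-\omega_n(k))^{-j}$.
\end{proof}

By (a) and (c), w.o.p.\ no group larger than $n^{2/3}$ is ON during $[0,t]$. Deleting these groups changes all the probabilities and moments that we consider by $o(1)$. \emph{From now on they are deleted.} By (b) and (d), a typical $k$-group $\mathbf a$ satisfies $\E[1\wedge\lambda_{\mathbf a}]\to0$ uniformly in $k$. Therefore
\begin{equation}\label{eq:sq}
\sum_a(\lambda_a\wedge\lambda_a^2)|a|^2=o(\sigma_n^2).
\end{equation}
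We regard $X_a$ as an element of $\D$. It is nonzero with probability at most $(1+t)\lambda_a$. It is ON at time $0$ with probability $\pi_a$, it first switches ON at time $s>0$ with density $\pi_ae^{-\lambda_as}$, and it has two ON periods with probability $O(\lambda_a^2)$. So, in total variation,
\begin{equation}\label{eq:law}
\big\|\Prob(X_a\in\cdot\,,X_a\ne0)-\lambda_a\Q\big\|\le C(\lambda_a\wedge\lambda_a^2).
\end{equation}

\subsection{Local coupling of two copies}
For $u\in[0,1]$, let $X^u$ be obtained from $X=(X_a)$ by keeping each path with probability $u$ and resampling it otherwise. The \emph{union graph} consists of the groups with $(X_a,X_a^u)\ne(0,0)$, marked by this pair. The \emph{two-copy tree} is the limiting tree with $\Q$ replaced by the measure $\Q_u$ on pairs that gives intensity $u\Q(\dd x)$ to $(x,x)$ and intensity $(1-u)\Q(\dd x)$ to each of $(x,0)$ and $(0,x)$. Each of its two coordinates yields a copy of the limiting tree.

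\begin{lemma}[Local coupling]\label{l:local}
Fix $u$, $j$ and $r$, and let $v_1,\dots,v_j$ be independent uniform (respectively, size-biased) vertices. Their marked $r$-balls in the union graph can be coupled with those of $j$ independent two-copy trees (respectively, size-biased two-copy trees) so that, with probability $1-o(1)$, the balls are disjoint and isomorphic to those of the trees. The marks do not include vertex weights.
\end{lemma}
\noindent We prove Lemma \ref{l:local} in Appendix \ref{a:local}.

\subsection{Components outside the giant}
Put $\|S\|=|S|+w(S)$. Given $\delta>0$, call $S$ \emph{small} if $w(S)\le\delta\ell_n$, and \emph{large} otherwise. By \eqref{eq:ui}, a large set has at least $cn$ vertices. Call a graph \emph{regular} if it has exactly one large component and every other component $S$ has $\|S\|\le\log^2n$. In a regular graph the large component is $\C_1$.

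\begin{proposition}[Static estimates]\label{p:static}
Let $\nu>1$. There is $\delta>0$ such that the graph at a fixed time is regular w.o.p., and
\[
\E\big[e^{c\|\C(i)\|};\ \C(i)\text{ small}\big]\le C\qquad\text{for all }i .
\]
Both statements remain true, uniformly, if any one group is deleted.
\end{proposition}

We fix this $\delta$. Let $\mathcal G$ be the event that the graph is regular at all times in $[0,t]$, and let
\[
U_i=\bigcup\{\C^s(i)\colon s\le t,\ \C^s(i)\text{ small}\}.
\]
Note that $j\in U_i$ if and only if $i\in U_j$.

\begin{proposition}[Dynamic estimates]\label{p:dyn}
Let $\nu>1$. Then $\mathcal G$ holds w.o.p., and $\E|U_i|^r\le C_r$ for all $i$ and $r\ge1$. Both statements remain true, uniformly, if any one group is deleted.
\end{proposition}
\noindent We prove these propositions in Sections \ref{s:pfstatic} and \ref{s:pfdyn}.

\subsection{The effect of a single group}
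Let $\nu>1$. In the tree we define $J_i$ and $U_i$ by reading ``in $\C_1^s$'' as ``in an infinite component'', and ``small'' as ``finite''. In both the graph and the tree, put $I_{ij}(s)=(1-J_i(s))\one_{\{j\in\C^s(i)\}}$ and
\[
B_i(x)=\sum_{j\in U_i}\big[h(J_j\vee xI_{ij})-h(J_j)\big],\qquad x\in\D .
\]
This is the change in $F_h$ caused by attaching $i$ to the giant at the times when $x=1$.

\begin{lemma}[Localisation]\label{l:loc}
Let $\nu>1$. In both trees, $|U_o|$ has all moments and almost surely every $U_i$ is finite. The coupling in Lemma \ref{l:local} can be chosen so that, with probability $1-o(1)$, the following holds in each of the two copies: the sets $U_{v_l}$ are disjoint, and $J_{v_l}$ and $B_{v_l}(\cdot)$ equal $J_o$ and $B_o(\cdot)$ of the $l$th tree.
\end{lemma}
\noindent We prove Lemma \ref{l:loc} in Section \ref{s:pfdyn}.

Write $X^{a\to x}$ for $X$ with $X_a$ replaced by $x$, and $D_{a,x}F(X)=F(X^{a\to x})-F(X^{a\to0})$. Suppose that $\mathcal G$ holds for $X^{a\to0}$, and evaluate $J_i$, $U_i$, $I_{ij}$ and $B_i$ in that configuration. Put $J_a=\max_{i\in a}J_i$. At a time when $J_a=1$, switching $a$ ON attaches the components of its members to the giant. At a time when $J_a=0$, it creates a component with at most $n^{2/3}\log^2n$ vertices, and the giant is unchanged. So inserting the path $x$ turns $J_j$ into $J_j\vee xJ_a\max_{i\in a}I_{ij}$. Considering separately the vertices $j$ that lie in one, or in several, of the sets $U_i$, we obtain
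\begin{equation}\label{eq:add}
\Big|D_{a,x}F_h-\sum_{i\in a}B_i(xJ_a)\Big|\le4\|h\|_\infty\sum_{i\in a}|U_i|\,\one_{\{U_i\cap U_{i'}\ne\varnothing\text{ for some }i'\in a\setminus\{i\}\}} .
\end{equation}
Let $Z_a=2\|h\|_\infty(\sum_{i\in a}|U_i|+n\one_{\mathcal G^c})$, again evaluated in $X^{a\to0}$. The same description, Proposition \ref{p:dyn} and Minkowski's inequality give
\begin{equation}\label{eq:Z}
|D_{a,x}F_h|\le Z_a\ \text{ for all }x,\qquad \E Z_a^r\le C_r|a|^r .
\end{equation}

Now take $k$ independent size-biased two-copy trees, with roots $o_1,\dots,o_k$. Let
\[
\Delta_k(x)=\sum_{l\le k}B_{o_l}\big(x\max_{l'\le k}J_{o_{l'}}\big)
\]
in the first copy, and let $\Delta_k^u(x)$ be the same quantity in the second copy. The objects in the main theorems are
\begin{equation}\label{eq:Sigma}
\Sigma_h=m\sum_kp_k\int_0^1\!\!\int\E\big[\Delta_k(x)\Delta_k^u(x)\big]\,\Q(\dd x)\,\dd u,\qquad \beta_h(x)=\E B_{o_1}(x).
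\end{equation}

\subsection{Two identities}
\noindent\textbf{Covariance identity} \cite{Cha}\textbf{.} For bounded functions $H$ and $F$ of $X$,
\begin{equation}\label{eq:cov}
\Cov(H,F)=\int_0^1\sum_a\E\Big[\Cov_\xi\big(D_{a,\xi}H(X),\,D_{a,\xi}F(X^u)\big)\Big]\dd u ,
\end{equation}
where $\Cov_\xi$ is the bilinear covariance over an independent copy $\xi$ of $X_a$. To see this, give each group its own retention probability $u_a$. Then $\E[H(X)F(X^u)]$ is affine in $u_a$, and its slope is the $a$th summand. We also use the Efron--Stein inequality in the form $\Var F\le\sum_a\E[(D_{a,X_a}F)^2]$.

\head{Forward and backward martingales.} Let $\Phi$ be a function of the set of ON groups, let $\Phi(s)$ be its value at time $s$, and let $D_a\Phi$ be its value with $a$ ON minus its value with $a$ OFF. Let $M(s)$ be the sum of the jumps of $\Phi$ at the switch-ON times in $(0,s]$, minus the compensator $\int_0^s\sum_a\lambda_a(1-X_a)D_a\Phi$. Let $\hat M$ be the same martingale for the time-reversed process. By reversibility, $\hat M$ has the same law as $M$. A switch-OFF is a switch-ON of the reversed process, and the two compensators cancel. Hence
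\begin{equation}\label{eq:fb}
\Phi(s)-\Phi(0)=M(s)-\hat M(t)+\hat M((t-s)-),\qquad \langle M\rangle_s=\int_0^s\sum_a\lambda_a(1-X_a)(D_a\Phi)^2 .
\end{equation}
The Doob and Efron--Stein inequalities now give
\begin{equation}\label{eq:max}
\E\sup_{s\le t}|\bar\Phi(s)|^2\le C\sum_a\lambda_a\E(D_a\Phi)^2 .
\end{equation}

\section{Proofs of the main results}\label{s:proofs}
\subsection{Proof of the static estimates}\label{s:pfstatic}
\begin{proof}[Proof of Proposition \ref{p:static}]
\textbf{Step 1: Small sets expand.} We claim that there are $\eps,\delta,\kappa,\kappa'>0$ such that, for every small $R$ and every $i\in R$,
\begin{align}
\sum_{a\colon a\cap R=\{i\}}\pi_a\big(1-e^{-\kappa w(a\setminus R)}\big)&\ge(1+3\eps)\kappa w_i,\label{eq:e1}\\
\sum_{a\ni i}\pi_a\big(e^{\kappa'|a|}-1\big)e^{-\kappa w(a\setminus R)}&\le\eps\kappa w_i.\label{eq:e2}
\end{align}
Since $\nu>1$, we can choose $\eps>0$ and a continuity point $K$ of the law of $W^\star$ with
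\[
\nu_K:=\sum_{k\le K}k(k-1)p_k\,\E[W^\star;W^\star\le K]\,\Prob(W^\star\le K)^{k-2}>1+4\eps .
\]
In \eqref{eq:e1}, keep only the groups of size at most $K$ whose members other than $i$ have weight at most $K$. For these, Lemma \ref{l:elem}(b) gives $\lambda_a\le CKw_i/\ell_n=o(1)$. So $\pi_a=(1-o(1))\lambda_a$, and deleting one group costs $o(w_i)$. Also $1-e^{-\kappa y}\ge(1-\kappa K^2)\kappa y$ for $0\le y\le K^2$. By Lemma \ref{l:elem}(a), the sum of $\lambda_aw(a\setminus R)$ over these groups is at least $w_i(\nu_K-C_K\delta-o(1))$. This proves \eqref{eq:e1} for small $\kappa$ and small $\delta\le1/4$.

Choose $\eta>0$ with $\Prob(W_n^\star\le\eta)\le1/4$. With probability at least $1/2$, a size-biased vertex lies outside $R$ and has weight above $\eta$. By Lemma \ref{l:elem}(a), the left side of \eqref{eq:e2} is thus at most $w_i\sum_kkp_k(e^{\kappa'k}-1)z^{k-1}$, where $z=(1+e^{-\kappa\eta})/2<1$. This series tends to $0$ as $\kappa'\downarrow0$, which proves \eqref{eq:e2}. We also take $\kappa'\le\kappa\eta/2$.

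\head{Step 2: A supermartingale.} Explore the union $\C(A)$ of the components meeting a set $A$, as follows. Start with the reached set $R=A$. Repeatedly take a reached vertex that has not been processed, and test one at a time the untested groups containing it. When a group is found to be ON, add its members to $R$. Let $S\subseteq R$ be the set of completely processed vertices, and let $R_a$ be the reached set just before $a$ is tested. With $\Pi(B)=\kappa w(B)-\kappa'|B|$, put
\[
\mathcal M=\exp\Big\{-\Pi(R)+\sum_{a\text{ tested}}\pi_a\big(1-e^{-\Pi(a\setminus R_a)}\big)\Big\}.
\]
Each test multiplies $\mathcal M$ by a factor whose conditional mean has the form $(1-y)e^y\le1$. So $\mathcal M$ is a supermartingale. As $R_a\subseteq R$,
\[
1-e^{-\Pi(a\setminus R_a)}\ge\big(1-e^{-\kappa w(a\setminus R)}\big)-\big(e^{\kappa'|a|}-1\big)e^{-\kappa w(a\setminus R)} .
\]
Every group meeting $S$ has been tested, and every tested group meets $R$. Summing \eqref{eq:e1} over $i\in S$ and \eqref{eq:e2} over $i\in R$ shows that, as long as $R$ is small,
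\begin{equation}\label{eq:M}
\log\mathcal M\ge\kappa'|R|+\kappa\big[(1+3\eps)w(S)-(1+\eps)w(R)\big].
\end{equation}
At the end of the exploration $S=R=\C(A)$. Hence, with $c=\min(\kappa',2\eps\kappa)$,
\begin{equation}\label{eq:exp}
\E\big[e^{c\|\C(A)\|};\ \C(A)\text{ small}\big]\le e^{-\Pi(A)} .
\end{equation}
Taking $A=\{i\}$ gives the moment bound. It follows that w.o.p.\ every small component $S$ has $\|S\|\le\log^2n$.

\head{Step 3: A large component exists.} Let $A$ consist of $\lceil\log^2n\rceil$ vertices of weight above $\eta$. Then $\Pi(A)\ge\kappa'\log^2n$, so w.o.p.\ $\C(A)$ is large by \eqref{eq:exp}. A union of $|A|$ components of weight at most $\log^2n$ is small. So w.o.p.\ some component is large.

\head{Step 4: It is unique.} Explore from a vertex $i$, and stop as soon as $R$ is large. By the maximal inequality, $\log\mathcal M\le\eps\kappa\delta\ell_n$ throughout, except with probability $e^{-cn}$. In that case \eqref{eq:M}, applied just before the last test, gives $w(S)\le\frac{1+2\eps}{1+3\eps}\delta\ell_n$. Let $B$ be the final set $R$ with $S$ and the vertex being processed removed. If $R$ became large, then $w(B)\ge\delta_1\ell_n$ for a constant $\delta_1>0$. Every tested group meets $R\setminus B$.

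Do the same from another vertex $i'$ in the same graph, obtaining $R'$ and $B'$. If $i$ and $i'$ lie in different large components, then $R$ and $R'$ are large and disjoint. Condition on outcomes of the two explorations for which this is so and $w(B),w(B')\ge\delta_1\ell_n$. No group contained in $B\cup B'$ has been tested, so these groups still have their original law. Choose $K'$ with $\Prob(W_n^\star>K')\le\delta_1/2$, and $k$ with $p_k>0$. Consider the groups with one member in $B$ and $k-1$ members in $B'$, all of weight at most $K'$. They satisfy $\sum\pi_a\ge cn$, so one of them is ON except with probability $e^{-cn}$. A union bound over $i$ and $i'$ completes the proof.
\end{proof}

\subsection{Proof of the dynamic estimates and of localisation}\label{s:pfdyn}
\begin{proof}[Proof of Proposition \ref{p:dyn}]
Let $\mathcal B$ be the event that the graph is not regular at time $0$. If $\mathcal G$ fails, then either the graph is not regular at time $t$, or the chain jumps out of a non-regular state. The total jump rate is at most $\ell_n+\sum_aX_a$, which has second moment $O(n^2)$. By stationarity and the Cauchy--Schwarz inequality, $\Prob(\mathcal G^c)\le\Prob(\mathcal B)+Cn\Prob(\mathcal B)^{1/2}$. So $\mathcal G$ holds w.o.p.

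Let $Y(s)=\|\C^s(i)\|\one_{\{\C^s(i)\text{ small}\}}$. Let $N(s)$ be the sum of $Y(s'-)$ over the times $s'\le s$ at which $\C^{s'}(i)$ changes. Then $|U_i|\le N(t)+Y(t)$. A component $S$ changes only when a group meeting it switches ON, or when a group whose removal disconnects it switches OFF. There are fewer than $|S|$ groups of the second kind, because they all belong to any minimal connecting family. So $S$ changes at rate at most $\mu w(S)+|S|\le\mu\|S\|$. Since $Y\in\{0\}\cup[1,\infty)$, Young's inequality gives
\[
\E N(s)^r\le\int_0^s\E\big[\mu Y\big((N+Y)^r-N^r\big)\big]\le C_r\int_0^s\big(\E N^r+\E Y^{2r}\big).
\]
These moments are finite for fixed $n$, and $\E Y^{2r}\le C_r$ by Proposition \ref{p:static}. Gr\"onwall's inequality gives the claim. Nothing changes if a group is deleted.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
Define $J_i^K$, $U_i^K$ and $B_i^K$ by treating a component as giant when it has more than $K$ vertices, and as small otherwise. They are determined by the marked $2K$-ball of $i$. In the graph, $U_i^K\subseteq U_i$ for large $n$. Lemma \ref{l:local}, Proposition \ref{p:dyn} and Fatou's lemma give $\E|U_o^K|^r\le C_r$ in both trees, and we let $K\to\infty$.

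A finite component of a tree vertex $i$ is the component of its top vertex within the subtree of that vertex. The top vertex is $i$ or one of its finitely many ancestors. So every $U_i$ is finite, and in particular every $J_i$ is c\`adl\`ag.

Call $i$ \emph{$K$-good} if $|U_j|\le K$ for all $j\in U_i\cup\{i\}$. For a $K$-good vertex, $(J_i,U_i,B_i)=(J_i^K,U_i^K,B_i^K)$; in the graph this holds on $\mathcal G$. The root of the tree is $K$-good with probability tending to $1$ as $K\to\infty$. In the graph, the symmetry of the relation $j\in U_i$ bounds the number of vertices that are not $K$-good by $\sum_j(1+|U_j|)\one_{\{|U_j|>K\}}$. This has mean at most $Cn/K$. By \eqref{eq:ui}, a uniform or size-biased vertex is therefore $K$-good with probability tending to $1$ as $n\to\infty$ and then $K\to\infty$. Apply Lemma \ref{l:local} with $r=2K$, and let $K$ grow slowly with $n$.
\end{proof}

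\subsection{Proof of convergence in total variation}\label{s:pftv}
\begin{proof}[Proof of Theorem \ref{t:tv}]
For $\nu>1$ the convergence is part of Lemma \ref{l:loc}. In every regime, the law of large numbers follows from the cases $j=1,2$ by the second-moment method. It remains to treat $\nu\le1$.

\head{Step 1: The tree has no exceptional times.} We have $g'(1)\E W^\star=\nu\le1$, and $1-e^{-z}\le z-c\min(z,z^2)$ for $z\ge0$. Hence
\begin{equation}\label{eq:conc}
1-\psi(g'(1)y)\le y-cy^2\qquad(0\le y\le1).
\end{equation}
In the size-biased tree, let $A_r(s)$ be the event that $\C^s(o)$ reaches generation $r$, and let $u_r=\Prob(A_r(0))$. Then $u_{r+1}=1-f(1-u_r)\le1-\psi(g'(1)u_r)\le u_r-cu_r^2$, so $u_r\le1/(cr)$. When $A_r(s)$ holds, at most $r$ groups are pivotal for it, and each switches OFF at rate $1$. So $A_r$ holds at some time in $[0,s]$ with probability at most $u_r+sru_r$. Therefore
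\[
\varrho(s):=\Prob\big(\text{for every $r$, $A_r$ holds at some time in }[0,s]\big)\le s/c .
\]
By stationarity, $\varrho(s')\le\lceil s'/s\rceil\varrho(s)$. It follows that $\zeta:=\sup_s\varrho(s)/s=\lim_{s\downarrow0}\varrho(s)/s$, and $\zeta<\infty$.

The root has finitely many children. So the event defining $\varrho(s)$ requires the same event in the subtree of some child, with $[0,s]$ replaced by $I\cap[0,s]$, where $I$ is the ON interval of the child's group. Given the root weight $w$, the number of groups containing such a child is Poisson. Its mean is at most $wg'(1)\int\varrho(|I\cap[0,s]|)\,\dd\Q$. By \eqref{eq:Q}, the intervals that cover $[0,s]$ have mass $e^{-s}$, and $\int|I\cap[0,s]|\,\dd\Q=s$. So this integral is at most
\[
y=e^{-s}\varrho(s)+\zeta s(1-e^{-s})\in[\varrho(s),\zeta s].
\]
For small $s$, \eqref{eq:conc} gives $\varrho(s)\le y-c\varrho(s)^2$, that is,
\[
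(1-e^{-s})\varrho(s)+c\varrho(s)^2\le\zeta s(1-e^{-s}).
\]
Dividing by $s^2$ and letting $s\downarrow0$ yields $\zeta+c\zeta^2\le\zeta$. Thus $\zeta=0$. Applying this to the children of the root of the limiting tree gives $\sup_{s\le t}|\C^s(o)|<\infty$ almost surely. In particular, $\mathcal J\equiv0$.

\head{Step 2: The graph.} For every $K$,
\[
\Prob(J_{o_1}\not\equiv0)\le\Prob\big(\max_{s\le t}|\C^s(o_1)|>K\big)+\Prob\big(\min_{s\le t}L_n(s)\le K\big).
\]
By Lemma \ref{l:local} and Step 1, the first term vanishes as $n\to\infty$ and then $K\to\infty$. With positive probability, the root of the tree has $K$ children whose groups are ON throughout $[0,t]$. Applying Lemma \ref{l:local} with arbitrarily many roots shows that the second term tends to $0$.
\end{proof}

\subsection{Proof of the central limit theorem for membership paths}\label{s:pfclt}
\begin{proof}[Proof of Theorem \ref{t:fin}(i)]
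Write $F=F_h$ and
\[
Y_a=\int D_{a,x}F(X)\,D_{a,x}F(X^u)\,\Q(\dd x),\qquad A_n(u)=\frac1n\sum_a\lambda_aY_a .
\]
By \eqref{eq:Z}, $\E Y_a^4\le C|a|^8$.

\head{Step 1: A law of large numbers.} We show that, for each $u$,
\begin{equation}\label{eq:lln}
A_n(u)\longrightarrow m\sum_kp_k\int\E[\Delta_k(x)\Delta_k^u(x)]\,\Q(\dd x)\qquad\text{in }L^1 .
\end{equation}
Sizes above $K$ contribute at most $C\sum_{k>K}k^2p_k$ to either side, so it suffices to treat one size $k$. Its contribution to $A_n(u)$ is $(\Lambda_{n,k}/n)\,\E[Y_{\mathbf a}\mid X,X^u]$, where $\mathbf a$ is a typical $k$-group, and $\Lambda_{n,k}/n\to mp_k$.

Let $\mathbf a'$ be an independent copy of $\mathbf a$. With probability $1-o(1)$, both groups have zero paths in $X$ and in $X^u$. By Lemma \ref{l:elem}(d), Lemma \ref{l:loc} and \eqref{eq:add}, the pair $(Y_{\mathbf a},Y_{\mathbf a'})$ converges in distribution to two independent copies of $\int\Delta_k\Delta_k^u\,\dd\Q$. The fourth moments are bounded, so $\E Y_{\mathbf a}$ converges to the mean of this limit and $\E[Y_{\mathbf a}Y_{\mathbf a'}]$ to the square of the mean. Hence $\E[Y_{\mathbf a}\mid X,X^u]$ converges in $L^2$ to that mean, which proves \eqref{eq:lln}. As $\E|A_n(u)|\le C$, it follows that $\int_0^1A_n(u)\,\dd u\to\Sigma_h$ in $L^1$.

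\head{Step 2: The variance.} If $\Phi_1,\Phi_2$ are bounded functions on $\D$ that vanish at $0$, then \eqref{eq:law} gives
\begin{equation}\label{eq:covxi}
\Big|\Cov_\xi(\Phi_1,\Phi_2)-\lambda_a\int\Phi_1\Phi_2\,\dd\Q\Big|\le C(\lambda_a\wedge\lambda_a^2)\|\Phi_1\|_\infty\|\Phi_2\|_\infty .
\end{equation}
We have $\sigma_n^2=O(n)$. So \eqref{eq:cov}, \eqref{eq:Z} and \eqref{eq:sq} give $\Var(F)/n=\int_0^1\E A_n(u)\,\dd u+o(1)\to\Sigma_h$.

\head{Step 3: The characteristic function.} Let $H=\exp(\mathrm iz\bar F/\sqrt n)$, with $z$ in a bounded interval. We have $D_{a,x}H=H(X^{a\to0})(e^{\mathrm izD_{a,x}F/\sqrt n}-1)$ and $|H(X)-H(X^{a\to0})|\le C(1\wedge Z_a/\sqrt n)$. Therefore $|D_{a,x}H|\le CZ_a/\sqrt n$, and
\[
\Big|D_{a,x}H-\frac{\mathrm iz}{\sqrt n}H(X)D_{a,x}F\Big|\le C\frac{Z_a}{\sqrt n}\Big(1\wedge\frac{Z_a}{\sqrt n}\Big).
\]
Insert this in \eqref{eq:cov}, and use \eqref{eq:covxi}, \eqref{eq:sq} and \eqref{eq:Z} with H\"older's inequality. The result is
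\[
\frac{\E[H\bar F]}{\sqrt n}=\mathrm iz\,\E\Big[H\int_0^1A_n(u)\,\dd u\Big]+O\Big(\sum_kk^2p_k\Big(1\wedge\frac k{\sqrt n}\Big)\Big)+o(1).
\]
The series tends to $0$ by dominated convergence. By Step 1, $\varphi_n(z)=\E H$ satisfies $\varphi_n'(z)=-z\Sigma_h\varphi_n(z)+o(1)$, uniformly on bounded intervals. Hence $\varphi_n(z)\to e^{-z^2\Sigma_h/2}$.
\end{proof}

\subsection{Proof of tightness of the size of the giant}\label{s:pftight}
\begin{lemma}\label{l:tight}
If $\nu>1$ and \eqref{eq:L} holds, then $\bar L_n/\sigma_n$ is $C$-tight, that is, tight in the $J_1$ topology with only continuous limit points.
\end{lemma}
\begin{proof}
Use \eqref{eq:fb} with $\Phi=L_n$. Applying \eqref{eq:Z} with $h(x)=x(0)$ gives $\E|D_aL_n|^r\le C_r|a|^r$. Thus $\bar L_n(0)/\sigma_n$ is bounded in $L^2$, by \eqref{eq:max}. By Minkowski's inequality, the integrand of $\langle M\rangle/\sigma_n^2$ is also bounded in $L^2$. The Cauchy--Schwarz inequality then shows that $\langle M\rangle/\sigma_n^2$ has a tight H\"older-$\frac12$ norm, so it is $C$-tight.

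Square-integrable martingales that start at $0$ and have $C$-tight predictable brackets are tight \cite[Theorem VI.4.13]{JS}. Hence $M/\sigma_n$ is tight. The expected number of its jumps larger than $\eps$ is at most
\[
t\sum_a\lambda_a\Prob(|D_aL_n|>\eps\sigma_n)\le C_\eps\sum_a\lambda_a\frac{|a|^2}{\sigma_n^2}\Big(1\wedge\frac{|a|}{\sigma_n}\Big),
\]
which tends to $0$ by \eqref{eq:L}. So $M/\sigma_n$ is $C$-tight, and so is $\hat M/\sigma_n$. Sums and time reversal preserve $C$-tightness.
\end{proof}

\subsection{Proof of the covariance formula}\label{s:pfcov}
\begin{proof}[Proof of Theorem \ref{t:fin}(ii)]
When $\mu_{(2)}<\infty$, condition \eqref{eq:L} is automatic, so Lemma \ref{l:tight} gives tightness. Part (i), applied to linear combinations of evaluations $h(x)=x(s)$, gives Gaussian finite-dimensional limits. It remains to compute their covariance.

\head{Step 1: An integral formula.} Fix times $s$ and $s'$. In the size-biased two-copy tree, let $T$ be the size of the root component of the first copy at time $s$, and $T'$ that of the second copy at time $s'$. By \eqref{eq:Q}, the groups that are ON in both have relative intensity $\rho=ue^{-|s-s'|}$, and those that are ON in only a given one have relative intensity $1-\rho$. For independent copies $(T_l,T_l')$ of $(T,T')$, put
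\[
N_k=\sum_{l\le k}T_l\one_{\{T_l<\infty\}}-\one_{\{T_1,\dots,T_k<\infty\}}\sum_{l\le k}T_l ,
\]
and define $N_k'$ likewise. For $h(x)=x(s)$ we have $\Delta_k(x)=x(s)N_k$. Polarising \eqref{eq:Sigma} and using \eqref{eq:Q}, we find that the limiting covariance is
\[
\int_0^{e^{-|s-s'|}}\Gamma(\rho)\,\dd\rho,\qquad\text{where}\quad\Gamma(\rho)=m\sum_kp_k\E[N_kN_k'] .
\]
Let $\mathcal E=\{T<\infty,T'<\infty\}$, and put $r_\rho=\Prob(\mathcal E)$, $\tau_\rho=\E[T;\mathcal E]$ and $\chi_\rho=\E[TT';\mathcal E]$. Expanding $N_kN_k'$, and separating equal from unequal indices, gives
\begin{equation}\label{eq:Gam}
\Gamma(\rho)/m=\chi_\rho\big(\mu-2g(q)+g(r_\rho)\big)-2g'(q)\tau\tau_\rho+g'(r_\rho)\tau_\rho^2+g'(1)\tau^2 .
\end{equation}

\head{Step 2: A primitive.} For $y,z\in(0,1]$, let $q(y)=\E[y^T;T<\infty]$ and $r=r(y,z,\rho)=\E[y^Tz^{T'};\mathcal E]$. Decomposing at the root gives $q(y)=yf(q(y))$ and
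\[
r=yz\,\psi(\Theta),\qquad\Theta=(1-\rho)\big(2\mu-g(q(y))-g(q(z))\big)+\rho\big(\mu-g(r)\big).
\]
In each equation, the right side is a convex nondecreasing function of the unknown. It is either $f$ itself or takes a value below $1$ at $1$. So it has a unique fixed point in $[0,1)$, and its slope there is below $1$. In particular, $r(1,1,\rho)$ is the number $r_\rho$ of Section \ref{s:results}. Since $r\le q(y)\le q<1$ and $\Theta\ge\theta>0$, the implicit function theorem shows that $q(y)$ and $r$ are smooth up to the boundary $y=1$, $z=1$, $\rho\in\{0,1\}$.

Let $\phi(\Theta)=\E e^{-\Theta W}$, so that $yz\,\phi'(\Theta)=-mr$. Define
\[
\Xi(y,z,\rho)=yz\,\phi(\Theta)-\rho m\big(rg(r)-G(r)\big).
\]
In the first derivatives of $\Xi$, all terms containing a derivative of $r$ cancel:
\begin{align*}
\partial_\rho\Xi&=m\big[r\big(\mu-g(q(y))-g(q(z))\big)+G(r)\big],\\
\partial_y\Xi&=z\phi(\Theta)+m(1-\rho)\,r\,g'(q(y))\,q'(y).
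\end{align*}
At $y=z=1$ we have $q'(1)=\tau$, $\partial_yr=\partial_zr=\tau_\rho$ and $\partial_y\partial_zr=\chi_\rho$. The first line and \eqref{eq:Gam} then give $\Gamma(\rho)=\partial_\rho\partial_y\partial_z\Xi+mg'(1)\tau^2$. The second line and the equation for $r$ give
\begin{align*}
\partial_y\partial_z\Xi&=\phi(\theta_\rho)+mr_\rho\big(c_\rho+\rho g'(r_\rho)\tau_\rho\big)+mc_\rho\tau_\rho,\\
\tau_\rho&=r_\rho+\E\big[W^\star e^{-\theta_\rho W^\star}\big]\big(c_\rho+\rho g'(r_\rho)\tau_\rho\big).
\end{align*}
Eliminating $\tau_\rho$ shows that $\partial_y\partial_z\Xi=\Psi(\rho)$, with $\Psi$ as in \eqref{eq:Psi}. Since $g'(1)=\mu_{(2)}-\mu$, we conclude that $\int_0^\rho\Gamma=\gamma(\rho)$.

\head{Step 3: The limit is not Markov.} The function $\Gamma$ is continuous and nonnegative. Since $0<q<1$, the variable $N_k$ is not constant, so
\[
0<\Gamma(0)=m\sum_kp_k(\E N_k)^2<m\sum_kp_k\E N_k^2=\Gamma(1).
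\]
In particular, $\gamma(1)>0$. A stationary Gaussian Markov process would have $\gamma(\rho)=\gamma(1)\rho^b$ for $\rho\in[e^{-t},1]$. As $\gamma$ is real-analytic by Step 2, this would hold on $(0,1]$. Then $0<\gamma'(0)<\infty$ forces $b=1$, contradicting $\gamma'(0)<\gamma'(1)$.
\end{proof}

\subsection{Proof of the results for infinite variance}\label{s:pfinf}
The key fact is that the members of a large group contribute almost independently.

\begin{lemma}\label{l:big}
Let $\nu>1$, and let $\mathbf a$ be a typical $k$-group with $k=k_n\to\infty$ and $k\le n^{2/3}$. Then $\E(D_{\mathbf a,x}F_h/k-\beta_h(x))^2\to0$ for every $x\in\D$.
\end{lemma}
\begin{proof}
By \eqref{eq:Z}, it suffices to prove convergence in probability. Write $\mathbf a=(v_1,\dots,v_k)$. With probability $1-o(1)$ we have $X_{\mathbf a}=0$ and $\mathcal G$ holds, so we may use \eqref{eq:add} with all quantities evaluated in $X$.

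First, $J_{\mathbf a}\equiv1$ with probability $1-o(1)$. Indeed, in the size-biased tree $J_o(s)=1$ with probability $1-q>0$, and almost surely $J_o$ does not jump at a given time $s$. So $[0,t]$ is covered by finitely many intervals, on each of which $J_o\equiv1$ with positive probability. The maximum of $j$ independent copies of $J_o$ is therefore identically $1$ with probability tending to $1$ as $j\to\infty$. Now apply Lemmas \ref{l:elem}(d) and \ref{l:loc} to $v_1,\dots,v_j$.

Second, the right side of \eqref{eq:add} has mean $o(k)$. By Proposition \ref{p:dyn}, with probability $1-O(1/n)$ the event $\mathcal G$ holds and all $|U_j|\le n^{1/10}$. In that case the set $\bigcup_{j\in U_{v_1}}U_j$ has weight at most $n^{1/5}\log^2n$, and $U_{v_1}$ meets $U_{v_2}$ only if $v_2$ lies in this set. By Lemma \ref{l:elem}(d) and exchangeability, $U_{v_1}$ meets some other $U_{v_l}$ with probability $O(kn^{-4/5}\log^2n)=o(1)$. The Cauchy--Schwarz inequality gives the claim.

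Finally, the variables $B_{v_l}(x)$ are exchangeable and have bounded fourth moments. By Lemmas \ref{l:elem}(d) and \ref{l:loc}, the first two converge jointly to independent variables with mean $\beta_h(x)$. Hence $k^{-1}\sum_lB_{v_l}(x)\to\beta_h(x)$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}]
\textbf{Part (i).} Groups of bounded size contribute only $O(n)=o(\sigma_n^2)$ to $\sigma_n^2$. Lemma \ref{l:big} holds for every sequence $k_n\to\infty$. Together with \eqref{eq:Z}, this gives
\begin{equation}\label{eq:lin}
\sum_a\lambda_a\E\big(D_{a,x}F_h-|a|\beta_h(x)\big)^2=o(\sigma_n^2)
\end{equation}
for every $x$, and the left side is at most $C\sigma_n^2$ uniformly in $x$. Integrate against $\Q$, and note that $\beta_h(0)=0$. The first claim follows from the Efron--Stein inequality, \eqref{eq:law} and \eqref{eq:sq}. For $h(x)=x(s)$ we have $\beta_h(x)=\tau x(s)$. So \eqref{eq:lin} with $x\equiv1$ reads $\sum_a\lambda_a\E(D_a(L_n-\tau V_n))^2=o(\sigma_n^2)$, and \eqref{eq:max} gives the second claim.

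\head{Part (ii).} The variables $|a|\beta_h(X_a)$ are independent and bounded by $C|a|$, and their variances are at most $C\lambda_a|a|^2$. By \eqref{eq:covxi} and \eqref{eq:sq}, their total variance is $\sigma_n^2(\int\beta_h^2\,\dd\Q+o(1))$. Under \eqref{eq:L}, Lindeberg's theorem and part (i) give the limit of $\bar F_h/\sigma_n$. Linear combinations of evaluations and \eqref{eq:Q} give the finite-dimensional limits of $\bar L_n/\sigma_n$, and Lemma \ref{l:tight} gives tightness.

Conversely, by part (i), the assumed convergence implies $\bar V_n(0)/\sigma_n\to\mathcal N(0,1)$. We have $\Var V_n(0)\sim\sigma_n^2$, and $\max_a\pi_a|a|^2=O(\log^2n)$ by Lemma \ref{l:elem}(b). Feller's converse to Lindeberg's theorem therefore gives the Lindeberg condition for the variables $|a|(X_a(0)-\pi_a)$. This implies \eqref{eq:L}, because $\lambda_a\to0$ uniformly over $|a|>\eps\sigma_n$.

\head{Part (iii).} Since $b_n$ is nonincreasing, $\sigma_n^2\ge\ell_n\mu_{(2)}(K)b_n(K)$ for every $K$. Under the doubling assumption, Lemma \ref{l:elem}(c) gives, for large $K$,
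\[
\sum_{2K<k\le4K}k^2\Lambda_{n,k}\le\ell_n\mu_{(2)}(4K)\,b_n(K)^2\le C\sigma_n^2\,e^{-K(K-1)/(2n)} .
\]
Sum this over $K=2^j\lfloor\eps\sigma_n/2\rfloor$, $j\ge0$. As $\sigma_n^2/n\to\infty$, we obtain \eqref{eq:L}. If the tail of $(p_k)$ is regularly varying, then so is $\mu_{(2)}(k)$, by Karamata's theorem.

For the example, take $w_i=1$ and integers $k_j\ge2$ with $\log k_j\ge jk_{j-1}$. Let $(p_k)$ be supported on these integers, with $p_{k_j}=c_02^{-j}/k_j$ for a normalising constant $c_0$. Then $\mu=c_0$ and $\mu_{(2)}=\infty$. Put
\[
y_j=\frac{2^{-j}k_j}{\log k_j},\qquad n_j=\Big\lfloor\frac{k_j^2}{2\log y_j}\Big\rfloor .
\]
Then $b_{n_j}(k_j)\sim1/y_j$, and so $\Lambda_{n_j,k_j}\to c_0/2$. Smaller groups contribute at most $n_j\mu k_{j-1}=o(k_j^2)$ to $\sigma_{n_j}^2$. There are no larger groups, since $k_{j+1}>n_j$. Hence $\sigma_{n_j}^2\sim c_0k_j^2/2$, and $\bar V_{n_j}(0)/k_j$ converges to a centred Poisson variable with parameter $c_0/2$. Part (i) transfers this to $L_{n_j}(0)$.
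\end{proof}

\appendix
\section{Proof of the local coupling}\label{a:local}
\begin{proof}[Proof of Lemma \ref{l:local}]
First consider trees whose vertices carry labels in $[n]$ and the corresponding weights. The roots are labelled $v_1,\dots,v_j$, and all other labels are independent size-biased vertices. With labels and weights forgotten, their $r$-balls converge in total variation to those of the limiting trees. Indeed, only the mixed Poisson numbers of groups per vertex depend on $n$, and their mixing laws converge weakly. The number of vertices in these balls and their largest weight are tight. So we may stop the coupling when either exceeds a constant $K$, and let $K\to\infty$ after $n\to\infty$.

Explore the trees and the union graph simultaneously, one vertex at a time. Suppose that they agree so far, and that the next vertex has label $i$. Consider the groups below $i$ in the tree that repeat a label, contain a label already found, or have size above $n^{2/3}$. Their expected number is at most
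\[
CK\sum_kkp_k\min\big\{1,(k^2+kK)\omega_n(1)\big\}+CK\sum_{k>n^{2/3}}kp_k=o(1).
\]
By Lemma \ref{l:elem}(a), the same bound holds for the untested groups of the union graph that contain $i$ and another vertex already found.

By the same lemma, the remaining tree groups form independent Poisson processes of marks with intensity $\lambda_a\Q_u$. There is one such process for each $a\ni i$ that contains no other vertex already found, and these $a$ are all untested. By \eqref{eq:law}, they can be coupled with the pairs $(X_a,X_a^u)$ with failure probability at most $C\sum_{a\ni i}\lambda_a^2\le CK^2\omega_n(1)=o(1)$. Finally, two of the at most $K$ labels in the trees coincide with probability $o(1)$. There are at most $K$ steps, which proves the lemma.
\end{proof}

\section{Proof of the explicit centring}\label{a:mean}
\begin{proof}[Proof of Theorem \ref{t:fin}(iii)]
We work at a fixed time. The extra assumption gives $\omega_n(1)=o(n^{-1/2})$ and $\sum_j(w_j/\ell_n)^2=O(1/n)$. Let $Y=1-w(\C_1)/\ell_n$ and $y_n=\E Y$. By Proposition \ref{p:static}, w.o.p.\ $Y\le1-\delta$, and w.o.p.\ inserting a group $a$ changes $Y$ by at most $|a|\log^2n/\ell_n$. The Efron--Stein inequality gives $\Var Y=O(n^{-1}\log^4n)$. We claim that, uniformly in $i$,
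\begin{equation}\label{eq:cav}
\Prob(i\notin\C_1)=e^{-w_i(\mu-g(y_n))}+o(n^{-1/2}).
\end{equation}
If $w_i>C_0\log n$ with $C_0$ large, then the probability and the exponential are both $O(1/n)$, by Proposition \ref{p:static}.

Otherwise, let $\C_1'$ and $Y'$ refer to the graph in which all groups containing $i$ are deleted. This graph has the original law conditioned on an event of probability at least $e^{-\mu w_i}\ge n^{-C}$, so it is regular w.o.p. When both graphs are regular, $i\notin\C_1$ exactly when no ON group containing $i$ meets $\C_1'$. In that case also $|Y-Y'|\le\ell_n^{-1}\log^2n\sum_{a\ni i}|a|X_a$, so $\E|Y-Y'|=O(n^{-1}\log^3n)$.

Given the reduced graph, the probability that no ON group containing $i$ meets $\C_1'$ is $\prod(1+\lambda_a)^{-1}$, where the product is over the groups $a\ni i$ that meet $\C_1'$. By Lemma \ref{l:elem}(a) and (b), these groups satisfy $\sum\lambda_a^2\le Cw_i^2\omega_n(1)$ and $\sum\lambda_a=w_i(\mu-g(Y')+O(\eps_n))$, where
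\[
\eps_n=\sum_kkp_k\min\{1,k^2/n+k\omega_n(1)\}+\sum_{k>n^{2/3}}kp_k .
\]
Since $\mu_{(2)}<\infty$, dominated convergence gives $\eps_n=o(n^{-1/2})$. As $Y'\le1-\delta$ w.o.p., we obtain $\Prob(i\notin\C_1)=\E e^{-w_i(\mu-g(Y'))}+o(n^{-1/2})$. On $[0,1-\delta/2]$, the first two derivatives of $y\mapsto e^{-w(\mu-g(y))}$ are bounded uniformly in $w$. Replacing $Y'$ by $Y$ and expanding around $y_n$ proves \eqref{eq:cav}.

Averaging \eqref{eq:cav} over a size-biased vertex gives $y_n=f_n(y_n)+o(n^{-1/2})$, where $f_n(y)=\E e^{-W_n^\star(\mu-g(y))}$. On compact subsets of $[0,1)$, $f_n\to f$ and $f_n'\to f'$ uniformly. The only fixed point of $f$ in $[0,1)$ is $q$, and $f'(q)<1$. So $y_n$ and the smallest fixed point $q_n$ of $f_n$ both tend to $q$, and $y_n-q_n=o(n^{-1/2})$. Since $\theta^{(n)}=\mu-g(q_n)$, summing \eqref{eq:cav} over $i$ completes the proof.
\end{proof}

\end{document}
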